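\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\oo}{{\omega_1}}
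\newcommand{\lo}{\mathrm{Lim}(\omega_1)}
\newcommand{\cs}[1]{\clubsuit^{\sup\ge #1}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Monolithic spaces of measures, $\clubsuit$ and CH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A33, 46E27, 03E35; Secondary 03E50}
\keywords{$\aleph_0$-monolithic, space of measures, Corson compact, club principle,
continuum hypothesis, proper forcing}

\begin{abstract}
Plebanek used $\diamondsuit$ to build a Corson compact space $K$ that supports a measure
of uncountable type and whose space of probability measures $P(K)$ is
$\aleph_0$-monolithic. He left open whether CH suffices.
We obtain such a space from a density weakening of $\clubsuit$, which holds whenever one
Cohen real has been added. We also prove that CH does not suffice: it is consistent with
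GCH that, for every compact $K$, the space $P(K)$ is $\aleph_0$-monolithic exactly when
all measures on $K$ have metrizable supports.
\end{abstract}

\maketitle

\section{Introduction}

A compact Hausdorff space is called $\aleph_0$-monolithic, or \emph{monolithic} for
short, when its countable subsets have metrizable closures. The class includes all Corson
compacta, that is, compact subsets of Tikhonov cubes in which each point has only
countably many nonzero coordinates.

We write $P(K)$ for the set of Radon probability measures on a compact space $K$, with
the $weak^\ast$ topology. Measures are identified with functionals on $C(K)$, so
$\mu(f)$ stands for $\int f\dd\mu$. The \emph{type} of $\mu$ is the density of
$L_1(\mu)$, and $K$ \emph{supports} $\mu$ if no nonempty open set is $\mu$-null.

Monolithicity of $P(K)$ means that all bounded operators $C(K)\to\ell_\infty$ have
separable ranges. For its role in the theory of Banach spaces see Ferrer, Koszmider and
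Kubi\'s \cite{FKK} and Correa \cite{Co}. An easy sufficient condition is that all
measures on $K$ have metrizable supports, and Kubi\'s and Correa asked whether it is
necessary. Plebanek \cite{Pl} showed that it is under MA$(\oo)$, and gave a
counterexample under $\diamondsuit$.

The principle $\diamondsuit$ is equivalent to the conjunction of CH and Ostaszewski's
$\clubsuit$. We show that a weak form of $\clubsuit$ already gives a counterexample, with
no assumption on the continuum, while CH does not.

Section 2 recalls the background, shows that the question has a positive answer in ZFC if
$P(K)$ is replaced by $P(K\times K)$, and states the two main theorems. Section 3
contains a lemma about measures on $2^\oo$. It is used to define a compact space in
section 4, which is examined in section 5. Sections 6 and 7 produce a model of GCH with
no counterexamples; they do not depend on sections 3--5.

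\section{Monolithicity and supports of measures}

Closed subspaces and continuous images of monolithic compacta are monolithic. So if
$P(K)$ is monolithic, then so are $K$ and $P(K')$ for any closed subspace or continuous
image $K'$ of $K$. Also, every nonmetrizable compact space maps onto a nonmetrizable
subspace of $[0,1]^\oo$: use $\oo$ functions forming a nonseparable subset of $C(K)$.

\begin{lemma}\label{range}
A countable set $E\sub P(K)$ has metrizable closure if and only if the operator
$C(K)\ni f\mapsto\la\mu(f):\mu\in E\ra\in\ell_\infty(E)$ has separable range.
\end{lemma}

\begin{proof}
The range is isometric to the subspace of $C(\ol E)$ formed by the functions
$\mu\mapsto\mu(f)$, and these functions separate the points of $\ol E$.
\end{proof}

\begin{proposition}[{\cite[section 2]{Pl}}]\label{known}
Let $K$ be compact.
\begin{enumerate}[(a)]
\item If all measures on $K$ have metrizable supports, then $P(K)$ is monolithic.
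\item If $P(K)$ is monolithic, then all measures of countable type on $K$ have metrizable
supports.
\end{enumerate}
\end{proposition}

Clause (a) can be reversed at the cost of passing to the square. This parallels the
theorem of Plebanek and Sobota \cite{PS} that $P(K\times K)$ has uncountable tightness if
$K$ carries a measure of uncountable type, which also follows from the first assertion
below.

\begin{proposition}\label{square}
If a compact space $K$ carries a measure of uncountable type, then $2^\oo$ embeds into
$P(K\times K)$. Consequently, $P(K\times K)$ is monolithic if and only if all measures on
$K$ have metrizable supports.
\end{proposition}

\begin{proof}
By Maharam's theorem, some $\mu\in P(K)$ has the same measure algebra as the group
$2^\kappa$, where $\kappa\ge\oo$. This gives a unital algebra homomorphism
$J:C(K)\to L_\infty(2^\kappa)$ whose range is dense in $L_2(2^\kappa)$. Let $\tau_y$ be
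the translation by $y\in 2^\kappa$. The homomorphisms $J$ and $\tau_yJ$ are induced by
two continuous maps from the Stone space of the measure algebra into $K$. Transferring
the measure by their diagonal, we get $\mu_y\in P(K\times K)$ such that
\[\mu_y(f\otimes g)=\la Jf,\tau_yJg\ra_{L_2}\quad\text{for } f,g\in C(K).\]
Translations act on $L_2$ faithfully and strongly continuously, so $y\mapsto\mu_y$ is
injective and continuous.

Since $2^\oo$ is separable and nonmetrizable, monolithicity of $P(K\times K)$ implies
that all measures on $K$ have countable type, and then \ref{known}(b) applies. The
converse follows from \ref{known}(a), because a measure on $K\times K$ is concentrated on
the product of the supports of its marginals.
\end{proof}

Without the square, the matter depends on set theory.

\begin{theorem}[Plebanek \cite{Pl}]\label{old}
If $\diamondsuit$ holds, then some Corson compact space $K$ with monolithic $P(K)$
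supports a measure of type $\oo$.
\end{theorem}

Related spaces need much less. Kunen's compact $L$-space \cite{Ku81} was built from CH.
By Kunen and van Mill \cite{KvM}, a Corson compact space with a measure of uncountable
type exists if and only if $2^\oo$ is a union of $\oo$ null sets. One might expect the
same condition to characterize the conclusion of Theorem \ref{old}. The first case of
this was left open in \cite{Pl}.

\begin{problem}\label{problem}
Does the conclusion of Theorem \ref{old} follow from CH?
\end{problem}

A \emph{ladder system} assigns to each $\alpha$ in the set $\lo$ of countable limit
ordinals a sequence $\alpha_0<\alpha_1<\ldots$ with supremum $\alpha$. For $X\sub\oo$ put
\[d_\alpha(X)=\limsup_{N\to\infty}\frac{|\{k<N:\alpha_k\in X\}|}{N}.\]
For $0<a\le1$, the principle $\cs a$, studied by Kumar and Shelah \cite{KS}, says that
there is a ladder system such that every uncountable $X\sub\oo$ satisfies
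$d_\alpha(X)\ge a$ for some $\alpha$. It follows from $\clubsuit$, which asks that $X$
contain a whole ladder. Here are the main results.

\begin{theorem}\label{mainA}
Assume $\cs a$ for some $a>0$. Then there is a zero-dimensional, first-countable,
nonseparable Corson compact space $K$ which supports a measure of type $\oo$ and for
which $P(K)$ is monolithic.
\end{theorem}

\begin{theorem}\label{mainB}
If ZFC is consistent, then so is ZFC together with GCH and the following statement: for
every compact space $K$, the space $P(K)$ is monolithic if and only if all measures on
$K$ have metrizable supports.
\end{theorem}

Thus Problem \ref{problem} has a negative answer, even if $K$ is not required to be
Corson compact. The next two remarks locate the hypothesis of Theorem \ref{mainA}; for
density versions of $\clubsuit$ in the Cohen and random models compare
\cite[section 7]{KS}.

\begin{remark}\label{cohen}
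\emph{Adding one Cohen real to any model $V$ gives $\cs1$.} For $\alpha\in\lo$, the poset
of finite increasing sequences in $\alpha$ is countable and atomless, so the extension
contains a ladder on $\alpha$ which is generic over $V$. An uncountable $X\sub\oo$ from
the extension has an uncountable subset $Y\in V$. If $Y\cap\alpha$ is cofinal in
$\alpha$, then $d_\alpha(Y)=1$ by genericity.

Adding a Cohen real preserves Martin's axiom for $\sigma$-centered posets (Roitman
\cite{Ro}). Hence the space of Theorem \ref{mainA} can coexist with that axiom and an
arbitrarily large continuum.
\end{remark}

\begin{remark}\label{random}
\emph{In Theorem \ref{mainA} the number $a$ cannot be allowed to depend on $X$.} Force
over a model of $\clubsuit$ with the measure algebra of $2^{\omega_2}$. If $b$ forces
that $\dot X\sub\oo$ is uncountable, then for some $\eps>0$ there are uncountably many
$\xi$ such that $b\wedge[\![\xi\in\dot X]\!]$ has measure at least $\eps$. Some ladder of
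the $\clubsuit$-sequence consists of such $\xi$'s. By Fatou's lemma, a condition below
$b$ forces $d_\alpha(\dot X)>0$ for this ladder. So in the extension every uncountable
set has positive upper density in some ladder.

On the other hand, in this extension no Radon probability space of type $\le\oo$ is a
union of $\oo$ null sets, see \cite[\S\S523--524, 552]{Fr}. If $K\sub[0,1]^\oo$ supports
a measure, then the null sets $(K\sm U)^\omega$, for nonempty basic open $U\sub K$, do
not cover $K^\omega$, so $K$ is separable. It follows that all measures on monolithic
compacta have metrizable supports.
\end{remark}

We do not know whether the conclusion of Theorem \ref{mainA} implies $\cs a$ for some
$a>0$.

The proof of Theorem \ref{mainA} keeps the general plan of \cite{Pl}, which in turn
builds on \cite{Ku81}. From there we take the increasing family of metrizable null sets,
the generators that split into independent parts, and the final decomposition of
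measures. The new ingredients are Lemma \ref{tests}, which guesses Walsh coefficients
rather than measures, and a coherent sequence that replaces the transfinite recursion.
The proof of Theorem \ref{mainB} uses Shelah's theory of iterations that add no reals.
The idea of conditions carrying promises comes from his forcing for specializing
Aronszajn trees (\cite[Chapter V]{Sh}, \cite{AS}). Eisworth and Roitman \cite{ER} used
such iterations to show that CH does not give an Ostaszewski space.

\section{Measures on the Cantor cube}

Let $\Omega=2^\oo$ and let $\lambda$ be the Haar measure on $\Omega$. For $I\sub\oo$, let
$Ba(I)$ be the algebra of Baire subsets of $\Omega$ that depend only on coordinates in
$I$. The Walsh functions are $w_t(x)=\prod_{\xi\in t}(-1)^{x_\xi}$, for finite
$t\sub\oo$.

Call a finite nonnegative Radon measure $\nu$ on $\Omega$ \emph{eventually uniform} if
$\nu(w_t)=0$ for all but countably many $t$. No Dirac measure is eventually uniform. A
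measure is determined by its Walsh coefficients, so for an eventually uniform $\nu$ and
all large enough $\delta<\oo$ we have
\begin{equation}\label{prod}
\nu(B\cap R)=\nu(B)\lambda(R)\quad\text{for } B\in Ba(\delta),\ R\in Ba(\oo\sm\delta).
\end{equation}

\begin{lemma}\label{tests}
Assume $\cs a$. There are clopen sets $C(\alpha,n)\sub\Omega$ and ordinals
$\gamma(\alpha,n)<\alpha$, for $\alpha\in\lo$ and $n<\omega$, such that
\begin{enumerate}[(a)]
\item $C(\alpha,n)\in Ba(\alpha\sm\gamma(\alpha,n))$ and $\lim_n\gamma(\alpha,n)=\alpha$;
\item $\lambda(\Omega\sm C(\alpha,n))\le 2n^42^{-n}$;
\item every finite nonnegative Radon measure $\nu$ on $\Omega$ satisfying
\[\lim_n\nu(\Omega\sm C(\alpha,n))=0\quad\text{for all }\alpha\in\lo\]
is eventually uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the triples $(j,s,h)$ in which $j\ge1$ is an integer, $s\sub\oo$ is finite, and
$h:\Omega\to[0,1]$ is a rational-valued function that depends only on coordinates in $s$
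and satisfies $\lambda(h)\le1/j$. List them all as $(j_\xi,s_\xi,h_\xi)$, $\xi<\oo$, in
such a way that $s_\xi\sub\xi$. (List each triple uncountably often, and then replace the
entries with $s_\xi\not\sub\xi$ by $(1,\emptyset,0)$.)

Fix a ladder system witnessing $\cs a$. For $\alpha\in\lo$ and $1\le j\le n$ put
\begin{gather*}
J(\alpha,n,j)=\big\{k\in[2^n,2^{n+1}):\ j_{\alpha_k}=j,\
 s_{\alpha_k}\sub[\alpha_{k-n},\alpha_k)\big\},\\
S(\alpha,n,j)=2^{-n}\sum_{k\in J(\alpha,n,j)}h_{\alpha_k}.
\end{gather*}
Define
\[C(\alpha,n)=\{x\in\Omega: S(\alpha,n,j)(x)\le 2/j\text{ for }1\le j\le n\}.\]
Then (a) holds with $\gamma(\alpha,n)=\alpha_{2^n-n}$.

With respect to $\lambda$, the mean of $S(\alpha,n,j)$ is at most $1/j$. Two summands
whose indices differ by at least $n$ are independent, so the variance is at most
$2n2^{-n}$. By Chebyshev's inequality, $S(\alpha,n,j)$ exceeds $2/j$ on a set of measure
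at most $2nj^22^{-n}$. Summing over $j$ gives (b).

Suppose that $\nu$ is a counterexample to (c); we may assume $\nu(\Omega)=1$. By the
$\Delta$-system lemma there are $\eps>0$, a sign $\sigma$, a finite set $r$, and
uncountably many pairwise disjoint nonempty finite sets $t$ with
$\sigma\nu(w_rw_t)\ge\eps$. Fix $j$ such that $2/j<a\eps/3$. Let $g$ be the average of
$j^2$ distinct functions $w_t$ from this family. Then
\[\lambda(|g|)\le\|g\|_{L_2(\lambda)}=1/j,\qquad \nu(|g|)\ge\sigma\nu(w_rg)\ge\eps.\]
The sets $t$ can be taken above any given countable ordinal. So we can choose recursively
an uncountable $X\sub\oo$ such that for $\xi\in X$
\[j_\xi=j,\qquad\nu(h_\xi)\ge\eps,\qquad
s_\xi\sub[\eta,\xi)\text{ for all }\eta\in X\cap\xi.\]

Take $\alpha$ with $d_\alpha(X)\ge a$ and let $R_n=\{k\in[2^n,2^{n+1}):\alpha_k\in X\}$.
We have $|R_n|\ge a2^n/3$ for infinitely many $n$, since otherwise
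$d_\alpha(X)\le2a/3$. Let $n\ge j$. If $k\in R_n$ and $R_n$ meets $[k-n,k)$, then
$k\in J(\alpha,n,j)$. The other elements of $R_n$ are more than $n$ apart, so there are
at most $2^n/n+1$ of them. Therefore
\[\limsup_n\nu(S(\alpha,n,j))\ge a\eps/3>2/j.\]
But $\nu(S(\alpha,n,j))\le 2/j+\nu(\Omega\sm C(\alpha,n))$ for $n\ge j$, a contradiction.
\end{proof}

\section{Construction}

Fix $C(\alpha,n)$ and $\gamma(\alpha,n)$ as in Lemma \ref{tests}. The rest of the proof
of Theorem \ref{mainA} needs no further set-theoretic assumption. Our generators will be
infinite intersections of the sets $C(\beta,n)$, and we first choose the sets of indices.

\begin{lemma}\label{coherent}
There are sets $A_\alpha\sub\{(\beta,n):\beta\in\lo,\ \beta\le\alpha,\ n<\omega\}$, for
$\alpha<\oo$, such that
\begin{enumerate}[(i)]
\item if $\beta\le\alpha$ is a limit ordinal, then $(\beta,n)\in A_\alpha$ for almost all
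$n$;
\item $\sum_{(\beta,n)\in A_\alpha}\lambda(\Omega\sm C(\beta,n))<\infty$;
\item if $\delta<\alpha$, then $\{(\beta,n)\in A_\alpha:\beta\le\delta\}$ differs from
$A_\delta$ by a finite set;
\item if $\delta<\alpha$, then only finitely many $(\beta,n)\in A_\alpha$ satisfy
$\gamma(\beta,n)<\delta<\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in the usual construction of an Aronszajn tree \cite[II.5]{Ku80}, take injections
$e_\alpha:\alpha+1\to\omega$ such that for $\delta<\alpha$ the functions $e_\delta$ and
$e_\alpha|(\delta+1)$ differ at finitely many points. For a limit $\beta\le\alpha$, put
$(\beta,n)$ into $A_\alpha$ if
\[e_\alpha(\beta)\le n\quad\text{and}\quad
e_\alpha(\beta)\le e_\alpha(\xi)\text{ for all }\xi\in[\gamma(\beta,n),\beta].\]

Only finitely many $\xi$ satisfy $e_\alpha(\xi)<e_\alpha(\beta)$, and
$\gamma(\beta,n)\to\beta$, so (i) holds. A given $n$ occurs in at most $n+1$ pairs from
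$A_\alpha$, so (ii) follows from \ref{tests}(b).

For (iii), let $k$ bound the values of $e_\delta$ and $e_\alpha$ at those
$\xi\le\delta$ where they differ. If $e_\delta(\beta)>k$, then the conditions for
$(\beta,n)\in A_\delta$ and for $(\beta,n)\in A_\alpha$ are equivalent. By (i), each of
the finitely many remaining $\beta\le\delta$ contributes a finite difference.

A pair as in (iv) satisfies $e_\alpha(\beta)\le e_\alpha(\delta)$. This leaves finitely
many $\beta$, and for each of them $\gamma(\beta,n)<\delta$ for only finitely many $n$.
\end{proof}

\begin{construction}
For $\alpha<\oo$ and a finite $F\sub A_\alpha$ consider the closed set
\[G(\alpha,F)=\bigcap\{C(\beta,n):(\beta,n)\in A_\alpha\sm F\}\in Ba(\alpha),\]
the empty intersection being $\Omega$. For a fixed $\alpha$ these sets form a countable
upward directed family $\cG_\alpha$. Let $\fA$ be the algebra of sets generated by
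$\bigcup_{\alpha<\oo}\cG_\alpha$. Let $K_0$ be its Stone space, and write $\wh A$ for the
clopen set corresponding to $A\in\fA$. The formula $\wh\lambda(\wh A)=\lambda(A)$
determines $\wh\lambda\in P(K_0)$. We let $K$ be the support of $\wh\lambda$.
\end{construction}

For $\delta<\oo$, let $\fB_\delta$ be the countable subalgebra of $Ba(\delta)$ generated
by $\bigcup_{\alpha\le\delta}\cG_\alpha$ and the clopen sets from $Ba(\delta)$.

\begin{lemma}\label{split}
For every $\delta<\oo$, each $A\in\fA$ is a finite disjoint union of sets $B\cap R$ with
$B\in\fB_\delta$ and $R\in Ba(\oo\sm\delta)$.
\end{lemma}

\begin{proof}
Such unions form an algebra, which contains all clopen sets and includes $\cG_\alpha$ for
$\alpha\le\delta$. Let $\alpha>\delta$. By (iii) and (iv), $A_\alpha\sm F$ is the union
of a cofinite subset of $A_\delta$, a finite set, and a set of pairs with
$\gamma(\beta,n)\ge\delta$. So $G(\alpha,F)$ is the intersection of a member of
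$\cG_\delta$, a clopen set, and a member of $Ba(\oo\sm\delta)$.
\end{proof}

\section{Analyzing the Stone space}

For $\alpha<\oo$ consider the closed $G_\delta$ set
\[M_\alpha=K_0\sm\bigcup\{\wh G:G\in\cG_\alpha\}.\]

\begin{lemma}\label{Malpha}
The sets $M_\alpha$ increase with $\alpha$, are metrizable, and are $\wh\lambda$-null.
\end{lemma}

\begin{proof}
By (iii), for $\alpha<\beta$ each member of $\cG_\beta$ is contained in a member of
$\cG_\alpha$. Hence $M_\alpha\sub M_\beta$. So only countably many generators of the
clopen algebra meet $M_\alpha$, and they separate its points. Finally,
$\sup_F\lambda(G(\alpha,F))=1$ by (ii).
\end{proof}

\begin{lemma}\label{classify}
Let $\mu$ be a finite nonnegative Radon measure on $K_0$ vanishing on every $M_\alpha$.
Then there is an eventually uniform $\nu$ such that $\mu(\wh A)=\nu(A)$ for all
$A\in\fA$. Moreover, $\mu$ is not a Dirac measure.
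\end{lemma}

\begin{proof}
Extend $A\mapsto\mu(\wh A)$ to a nonnegative finitely additive measure $\mu'$ on all
subsets of $\Omega$. If $\mu$ is a Dirac measure, choose $\mu'$ to be 0--1 valued. Let
$\nu$ be the Radon measure on $\Omega$ that agrees with $\mu'$ on clopen sets. By inner
regularity, $\nu(U)\le\mu'(U)$ for all open $U$.

Fix $\alpha<\oo$ and $\eps>0$. As $\mu(M_\alpha)=0$ and $\cG_\alpha$ is directed, there
is $F$ such that the open set $U=\Omega\sm G(\alpha,F)$ satisfies
\[\nu(U)\le\mu'(U)<\eps.\]
If $\alpha$ is a limit ordinal, then $\Omega\sm C(\alpha,n)\sub U$ for almost all $n$, by
(i). Thus $\nu$ is eventually uniform by \ref{tests}(c). In particular $\nu$ is not a
Dirac measure, so neither is $\mu$.

Given any $G=G(\alpha,F')$, consider the clopen set
$C=\bigcap\{C(\beta,n):(\beta,n)\in F\sm F'\}$. We have $G\sub C$ and $C\sm G\sub U$, so
$(\mu'+\nu)(G\bigtriangleup C)<2\eps$. The Borel sets that can be approximated
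arbitrarily well by clopen sets, with respect to $\mu'+\nu$, form an algebra on which
$\mu'=\nu$. We have shown that this algebra contains all the generators of $\fA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
We first show that $P(K_0)$, and hence $P(K)$, is monolithic. Take $\mu_k\in P(K_0)$ for
$k<\omega$. A nondecreasing $\oo$-sequence of reals is eventually constant, so there is
$\alpha$ such that $\mu_k(M_\beta\sm M_\alpha)=0$ for all $k$ and $\beta$. Write the
operator $f\mapsto\la\mu_k(f)\ra_k$ as $T'+T''$, where $T'$ integrates over $M_\alpha$
and $T''$ over its complement. The range of $T'$ is separable because $T'$ factors
through $C(M_\alpha)$.

Apply Lemma \ref{classify} to the restriction of $\mu_k$ to $K_0\sm M_\alpha$ to get an
eventually uniform $\nu_k$. Choose $\delta$ so that \eqref{prod} holds for all $\nu_k$.
If $A\in\fA$ is written as $\bigcup_iB_i\cap R_i$ according to Lemma \ref{split}, then
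\[T''\chi_{\wh A}=\la\nu_k(A)\ra_k=\sum_i\lambda(R_i)\cdot\la\nu_k(B_i)\ra_k.\]
So the range of $T''$ lies in the closed span of the countably many vectors
$\la\nu_k(B)\ra_k$, $B\in\fB_\delta$. By Lemma \ref{range}, $\{\mu_k:k<\omega\}$ has
metrizable closure.

By the last assertion of Lemma \ref{classify}, $K_0=\bigcup_{\alpha<\oo}M_\alpha$. So
each point belongs to only countably many sets $\wh{G(\alpha,F)}$, and their
characteristic functions show that $K_0$ is Corson compact. Each point lies in a
metrizable $G_\delta$ set, so $K_0$ is first-countable. Both properties pass to $K$.

A countable subset of $K$ is contained in one of the closed null sets $M_\alpha$, so $K$
is not separable. The type of $\wh\lambda$ is therefore uncountable, by \ref{known}(b),
and it is at most $|\fA|\le\oo$.
\end{proof}

\section{Forcing with measures}

We turn to Theorem \ref{mainB}. Given a support $K$ of a measure such that $P(K)$ is
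monolithic, we shall force $K$ to become separable without adding reals. The point is
that measures on such $K$ disintegrate within metrizable subsets of $P(K)$. Below,
$\pi\mu$ denotes the image of a measure $\mu$ under a map $\pi$.

\begin{lemma}\label{disint}
Let $P(K)$ be monolithic, let $\mu\in P(K)$, and let $\pi$ map $K$ continuously onto a
metrizable space $Y$. There are a countable set $E$ of measures of the form
$\mu(\,\cdot\mid\pi^{-1}[B])$, with $B\sub Y$ Borel, and a Borel map
$Y\ni y\mapsto\mu^y\in\ol E$, such that $\pi\mu^y=\delta_y$ for $\pi\mu$-almost all $y$
and
\[\int_{\pi^{-1}[B]}f\dd\mu=\int_B\mu^y(f)\dd\pi\mu(y)\]
for all $f\in C(K)$ and all Borel $B\sub Y$.
\end{lemma}

\begin{proof}
Take a refining sequence of finite Borel partitions of $Y$ with mesh tending to $0$. Let
$B_k(y)$ be the piece of the $k$th partition containing $y$. For almost all $y$ the
measures $\mu^y_k=\mu(\,\cdot\mid\pi^{-1}[B_k(y)])$ are all defined, and together they
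form a countable set $E$. For each $f\in C(K)$, the martingale $\mu_k^y(f)$ converges
almost everywhere to the conditional expectation of $f$ given $\pi=y$.

As $\ol E$ is metrizable, countably many functions $f$ separate its points. Hence for
almost all $y$ the sequence $\mu^y_k$ converges to some $\mu^y\in\ol E$. Extending
$y\mapsto\mu^y$ by a constant, we get the required map.
\end{proof}

\emph{For the rest of this section assume CH, and fix $\rho\in P([0,1]^\oo)$ whose
support $K$ is such that $P(K)$ is monolithic.} For $\gamma<\oo$ let $K_\gamma$ be the
projection of $K$ to $[0,1]^\gamma$. Put $L=K^\omega$ and $L_\gamma=(K_\gamma)^\omega$,
and let $\pi_\gamma:L\to L_\gamma$ be the projection. Every member of $C(L)$ factors
through some $\pi_\gamma$. We write $C^+(L)$ for the cone of nonnegative continuous
functions.

Let $\Lambda_0$ be the least subset of $P(K)$ that contains $\rho$, is closed under
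conditioning on Baire sets of positive measure, and includes the closure of each of its
countable subsets. There are at most $\mathfrak c$ Baire sets in $K$, and these closures
are metrizable, so $|\Lambda_0|\le\mathfrak c=\oo$. Put
\[\Lambda=\Big\{\bigotimes_{n<\omega}\mu_n:\ \mu_n\in\Lambda_0\Big\}\sub P(L),\]
and let $\cW$ be the family of compact metrizable subsets of $\Lambda$. Then:

\begin{enumerate}
\item[($\Lambda$1)] $|\Lambda|\le\oo$, and the closure in $P(L)$ of any countable subset
of $\Lambda$ belongs to $\cW$;
\item[($\Lambda$2)] for $\nu\in\Lambda$ and $\gamma<\oo$ there are $W\in\cW$ containing
$\nu$ and a Borel map $L_\gamma\ni z\mapsto\nu^z\in W$ such that
$\pi_\gamma\nu^z=\delta_z$ for $\pi_\gamma\nu$-almost all $z$, and
\[\int_{\pi_\gamma^{-1}[B]}f\dd\nu=\int_B\nu^z(f)\dd\pi_\gamma\nu(z)\]
for all $f\in C(L)$ and all Borel $B\sub L_\gamma$.
\end{enumerate}

Indeed, ($\Lambda$1) holds because taking products embeds $P(K)^\omega$ into $P(L)$. For
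($\Lambda$2), apply Lemma \ref{disint} to each factor of $\nu=\bigotimes_n\mu_n$ and put
$\nu^z=\bigotimes_n\mu_n^{z_n}$. The identity holds when $f$ is a finite tensor product
and $B$ is a rectangle. It extends to all $f$ and $B$ by the Stone--Weierstrass and
monotone class theorems.

For a nonempty $\cF\sub C^+(L)$ let
\[Z(\cF)=\{\nu\in\Lambda:\inf_{f\in\cF}\nu(f)=0\}.\]
We call $Z\sub\Lambda$ a \emph{promise} if for every $W\in\cW$ there are nonempty
$\cF_j\sub C^+(L)$, $j<\omega$, such that
\[Z\cap W=W\cap\bigcap_{j<\omega}Z(\cF_j).\]
We then call $\{\cF_j:j<\omega\}$ a \emph{description of $Z$ on $W$}. Since $C(W)$ is
separable, each $\cF_j$ may be taken countable. Countable intersections of promises are
clearly promises.

\begin{lemma}\label{keep}
Let $Z$ be a promise and $\nu\in Z$. Then, in the notation of {\rm($\Lambda$2)},
$\nu^z\in Z$ for almost all $z$.
\end{lemma}

\begin{proof}
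Let $\cF$ belong to a description of $Z$ on $W$. Choose $f_k\in\cF$ with
$\nu(f_k)<2^{-k}$. Then $\sum_k\nu^z(f_k)$ is integrable, so $\nu^z\in Z(\cF)$ for almost
all $z$. There are only countably many $\cF$ to consider.
\end{proof}

\begin{lemma}\label{promises}
\begin{enumerate}[(a)]
\item For $z\in L_\gamma$, the set $[z]=\{\nu\in\Lambda:\pi_\gamma\nu=\delta_z\}$ is a
promise.
\item Let $\la\cF_\beta:\beta<\oo\ra$ be a decreasing sequence of nonempty subsets of
$C^+(L)$ and let $Z=\bigcap_\beta Z(\cF_\beta)$. Then for each $W\in\cW$ there is $\beta$
with $Z\cap W=Z(\cF_\beta)\cap W$. In particular, $Z$ is a promise.
\item The set $Z^*$ of all $\bigotimes_n\mu_n\in\Lambda$ such that
\begin{equation}\label{star}
\liminf_{N\to\infty}\Big|\frac1N\sum_{n<N}\mu_n(f)-\rho(f)\Big|=0
\end{equation}
for every $f\in C(K)$ is a promise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $[z]=Z(\{f\})$, where $f(x)$ is the distance from $\pi_\gamma(x)$ to $z$.

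(b) For each $k\ge1$, the sets $\{\nu\in W:\inf_{f\in\cF_\beta}\nu(f)<1/k\}$ are open in
$W$ and decrease with $\beta$. As $W$ has a countable base, they are eventually constant.
Take $\beta$ that is large enough for all $k$.

(c) For $f\in C(K)$ define $f_N\in C^+(L)$ by
$f_N(x)=|\frac1N\sum_{n<N}f(x_n)-\rho(f)|$. Under $\nu=\bigotimes_n\mu_n$ the variables
$f(x_n)$ are independent, so $\nu(f_N)$ differs from the $N$th term of \eqref{star} by at
most $\|f\|/\sqrt N$. Hence \eqref{star} holds for $f$ if and only if
$\nu\in\bigcap_{j\ge1}Z(\{f_N:N\ge j\})$.

Given $W\in\cW$, there is a compact metrizable $W'\sub P(K)$ containing $\rho$ and all
factors of all members of $W$, because these measures form a separable set. The space
$C(K)$ is separable in the seminorm $\sup_{\mu\in W'}|\mu(f)|$. For members of $W$ it
suffices to check \eqref{star} on a countable set that is dense in this seminorm.
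\end{proof}

\begin{construction}
The forcing $\bQ=\bQ(\rho)$ consists of the pairs $p=(\nu_p,Z_p)$ such that $Z_p$ is a
promise and $\nu_p\in Z_p\sub Z^*$. It is preordered by letting $q\le p$ ($q$ is
stronger) if $Z_q\sub Z_p$. The pair $(\rho^{\otimes\omega},Z^*)$ is a weakest condition,
and $|\bQ|\le2^\oo$.
\end{construction}

\begin{lemma}\label{generic}
The forcing $\bQ$ adds points $x_n\in[0,1]^\oo$ such that $\{x_n|\gamma:n<\omega\}$ is a
dense subset of $K_\gamma$ for every $\gamma<\oo$.
\end{lemma}

\begin{proof}
Given $p$ and $\gamma$, by ($\Lambda$2) and Lemma \ref{keep} the pair
$(\nu_p^z,Z_p\cap[z])$ is a condition for almost all $z\in L_\gamma$. So for each
$\gamma$ the generic filter contains some $q$ with $Z_q\sub[z^\gamma]$, where
$z^\gamma\in L_\gamma$. These conditions are compatible, so the points $z^\gamma$ cohere,
and we define $x_n$ by $x_n|\gamma=z^\gamma_n$.

Suppose that $f\in C(K_\gamma)$ is nonnegative and vanishes at all $z_n^\gamma$. As
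$[z^\gamma]$ meets $Z^*$, \eqref{star} shows that $f$ has $\rho$-integral $0$. Since $K$
supports $\rho$, we get $f=0$.
\end{proof}

The next lemma is the main step. It says that a dense set can be entered at almost no
cost in the integral of a given function, and that countably many extensions serve all
functions at once.

\begin{lemma}\label{key}
Let $p\in\bQ$ and let $D\sub\bQ$ be dense. There is a countable set
$S\sub\{q\in D:q\le p\}$ such that
\[\inf_{q\in S}\nu_q(f)\le\nu_p(f)\quad\text{for every }f\in C(L).\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_p$. By ($\Lambda$1) we can list $\{\nu_q:q\in D,\ q\le p\}$ as
$\{\sigma_\xi:\xi<\oo\}$, possibly with repetitions. Suppose that the lemma fails. Then
for each $\beta<\oo$ there is $f\in C(L)$ with
$c=\inf_{\xi\le\beta}\sigma_\xi(f)>\nu(f)$. A positive multiple $g_\beta$ of $c-f$
satisfies
\[\nu(g_\beta)=1,\qquad\sigma_\xi(g_\beta)\le0\quad\text{for }\xi\le\beta.\]
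Choose an uncountable $I\sub\oo$ on which the norms $\|g_\beta\|$ are bounded, and put
\begin{gather*}
H_\beta=\conv\{g_\eta:\eta\in I\sm\beta\},\qquad\cF_\beta=\{(1-h)^+:h\in H_\beta\},\\
Z=\bigcap_{\beta<\oo}Z(\cF_\beta).
\end{gather*}
By \ref{promises}(b), $Z$ is a promise. It contains no $\sigma_\xi$, because
$\sigma_\xi((1-h)^+)\ge1-\sigma_\xi(h)\ge1$ for $h\in H_\xi$.
\medskip

\noindent{\sc Claim.} $Z\cap Z_p\ne\emptyset$.
\medskip

The closures of the sets $H_\beta$ in $L_2(\nu)$ are weakly compact and decreasing, so
they have a common element $g$, and $\int g\dd\nu=1$. Being an $L_2$-limit of a sequence
of continuous functions, $g$ is almost everywhere equal to $g'\circ\pi_\gamma$ for some
$\gamma<\oo$ and some Borel function $g'$. The set $B=\{z\in L_\gamma:g'(z)\ge1\}$ has
positive measure $\pi_\gamma\nu$.

Take $W$ and $\nu^z$ from ($\Lambda$2) for this $\gamma$. Then take $\beta$ such that
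$Z\cap W=Z(\cF_\beta)\cap W$, and choose $h_k\in H_\beta$ with
$\int|g-h_k|\dd\nu<2^{-k}$. Almost everywhere on $\pi_\gamma^{-1}[B]$ we have
$(1-h_k)^+\le|g-h_k|$, and so
\[\int_B\nu^z\big((1-h_k)^+\big)\dd\pi_\gamma\nu(z)<2^{-k}.\]
Hence $\nu^z\in Z(\cF_\beta)\cap W\sub Z$ for almost all $z\in B$. By Lemma \ref{keep},
$\nu^z\in Z_p$ for almost all $z$. This proves the claim.
\medskip

By the claim, there is a condition whose promise is $Z\cap Z_p$. Extend it to some
$q\in D$. Then $q\le p$, so $\nu_q$ is one of the measures $\sigma_\xi$. But
$\nu_q\in Z$, a contradiction.
\end{proof}

We shall need the following diagonal argument in several settings, so we state it
abstractly. Let $R$ be a countable preordered set, and let $\cC$ be a cone of functions
$R\to[0,\infty)$, that is, a set closed under sums and nonnegative multiples. A
\emph{task} is a function $\cT$ that assigns to each $q\in R$ a nonempty countable family
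$\cT(q)$ of nonempty countable subsets of $\cC$, so that
\[\inf_{v\in\cF}v(r)=0\quad\text{whenever }\cF\in\cT(q)\text{ and }r\le q.\]
A decreasing sequence $\la p_k\ra$ in $R$ \emph{fulfils} $\cT$ if
\[\inf_{v\in\cF}\limsup_{i\to\infty}v(p_i)=0\quad
\text{for every }\cF\in\bigcup_k\cT(p_k).\]

\begin{lemma}\label{fusion}
Let $\cT$ be a task, and let $p\in R$ and $u\in\cC$ satisfy $u(p)<1$. Suppose that the
sets $R_0=\{p\},R_1,R_2,\ldots\sub R$ have the following property:
\begin{quote}
$(\ast)$ if $q\in R_k$, $v\in\cC$ and $v(q)<1$, then $v(r)<1$ for some $r\le q$ in
$R_{k+1}$.
\end{quote}
Then some decreasing sequence of $p_k\in R_k$ fulfils $\cT$ and satisfies $u(p_k)<1$ for
all $k$.
\end{lemma}

\begin{proof}
Starting from $p_0=p$ and $u_0=u$, we define $p_k\in R_k$ and $u_k\in\cC$ with
$u_k(p_k)<1$. At step $k$ we consider one $\cF\in\bigcup_{i\le k}\cT(p_i)$, arranging
that every set which ever appears is considered infinitely often. Choose $v_k\in\cF$ with
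$v_k(p_k)$ so small that $u_{k+1}=u_k+(k+1)v_k$ is still less than $1$ at $p_k$. By
$(\ast)$ choose $p_{k+1}\le p_k$ in $R_{k+1}$ with $u_{k+1}(p_{k+1})<1$. The functions
$u_k$ increase, so $u(p_i)<1$ for all $i$, and $v_k(p_i)<1/(k+1)$ for $i>k$.
\end{proof}

For a countable $R\sub\bQ$, the \emph{standard cone} consists of the functions
$q\mapsto\nu_q(f)$ with $f\in C^+(L)$. Let $W(R)\in\cW$ be the closure of
$\{\nu_q:q\in R\}$. For each $q\in R$ choose a description of $Z_q$ on $W(R)$ by
countable sets, and regard these sets as subsets of the standard cone. This defines a
task, since $r\le q$ implies $\nu_r\in Z_q$. We call it a \emph{standard task}.

\begin{lemma}\label{bound}
Suppose that $\la p_k\ra$ fulfils a standard task on $R$, and that $\nu$ is a cluster
point of $\la\nu_{p_k}\ra$. Then $(\nu,\bigcap_kZ_{p_k})$ is a condition extending all
$p_k$.
\end{lemma}

\begin{proof}
We have $\nu\in W(R)$ and $\nu(f)\le\limsup_i\nu_{p_i}(f)$ for all $f$. Hence
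$\nu\in Z(\cF)$ for every $\cF$ in the description of $Z_{p_k}$, that is,
$\nu\in Z_{p_k}$.
\end{proof}

\section{Analyzing the iteration}

We recall three notions from \cite{Sh}; see also \cite[section 5]{Ab}. Let $\bQ$ be a
forcing. By a \emph{model} we mean a countable elementary submodel of
$(H(\theta),\in,\lhd)$ containing $\bQ$, where $\theta$ is a large regular cardinal and
$\lhd$ is a well-ordering. The well-ordering is used only in Lemma \ref{pic}.

A \emph{tower} is a continuous increasing sequence of models $\la M_i:i\le\alpha\ra$ such
that $\la M_j:j\le i\ra\in M_{i+1}$ for $i<\alpha$. The forcing is
\emph{$<\!\oo$-proper} if for each tower with $\alpha<\oo$, each $p\in\bQ\cap M_0$ has an
extension that is generic over all $M_i$.

Let $N$ be a countable transitive model of ZFC without the power set axiom, let $R\in N$
be a forcing, and let $p\in R$. Write $\Gen(N,R,p)$ for the set of $N$-generic filters on
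$R$ containing $p$. A \emph{countably complete completeness system} $\bD$ assigns to each
such triple a nonempty family $\bD(N,R,p)$ of subsets of $\Gen(N,R,p)$, any countably
many of which have a common element. The forcing $\bQ$ is \emph{$\bD$-complete} if for
every model $M$, with transitive collapse $x\mapsto\bar x$ onto $N$, and every
$p\in\bQ\cap M$, there is $X\in\bD(N,\bar\bQ,\bar p)$ such that
$\{q\in\bQ\cap M:\bar q\in G\}$ has a lower bound for each $G\in X$.

Finally, the \emph{$\aleph_2$-p.i.c.} requires the following for certain pairs of models
$M,M'$; we shall verify it for all pairs. If $h:M\to M'$ is an isomorphism which is the
identity on $M\cap M'$, and $p\in\bQ\cap M$, then there is an $M$-generic $q\le p,h(p)$
which forces that, for each $r\in\bQ\cap M$, the generic filter contains $r$ if and only
if it contains $h(r)$.

\begin{theorem}[{Shelah \cite[V.7.1 and VIII.2.4]{Sh}, see also \cite[section 5]{Ab}}]
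\label{shelah}
Assume CH. Let $\bP$ be a countable support iteration of proper forcings, of length at
most $\omega_2$.
\begin{enumerate}[(a)]
\item If $\bD$ is a countably complete completeness system in the ground model, and every
iterand is forced to be $<\!\oo$-proper and $\bD$-complete, then $\bP$ adds no reals.
\item If every iterand is forced to satisfy the $\aleph_2$-p.i.c., then $\bP$ satisfies
the $\aleph_2$-chain condition.
\end{enumerate}
\end{theorem}

As $\bP$ is proper, in case (a) it adds no countable sequences of ordinals. In the next
three lemmas, $\bQ=\bQ(\rho)$ is as in section 6, so CH is assumed.

\begin{lemma}\label{alpha}
The forcing $\bQ$ is $<\!\oo$-proper.
\end{lemma}

\begin{proof}
We prove the following by induction on $\alpha<\oo$.
\medskip

\noindent{\sc Claim.} Let $\la M_i:i\le\alpha\ra$ be a tower, let $p\in\bQ\cap M_0$, and
let $f\in C^+(L)$ satisfy $\nu_p(f)<1$. Then there is $q\le p$, generic over all $M_i$,
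such that $\nu_q\in W(\bQ\cap M_\alpha)$ and $\nu_q(f)<1$.
\medskip

Here $f$ need not belong to any of the models. It is enough to get $\nu_q(f)\le1$, since
$f$ can be replaced by $tf$ for some $t>1$.

Note first that if the claim holds for a tower, then $q$ can be found in any model $M'$
having that tower as an element. Indeed, let $Y$ be the set of all $q\le p$ that are
generic over all $M_i$ and satisfy $\nu_q\in W(\bQ\cap M_\alpha)$. As
$W(\bQ\cap M_\alpha)$ has a countable base, there is a countable $Y_0\sub Y$ such that
$\{\nu_q:q\in Y_0\}$ is dense in $\{\nu_q:q\in Y\}$. By elementarity we can take
$Y_0\in M'$, so that $Y_0\sub M'$. The inequality $\nu(f)<1$ defines an open set, so it
holds for some $\nu_q$ with $q\in Y_0$.

Let $\alpha=0$. Put $R=\bQ\cap M_0$ and $R_{k+1}=D_k\cap M_0$, where $D_k$ lists the
dense subsets of $\bQ$ that belong to $M_0$. For a condition and a dense set from $M_0$,
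the set $S$ of Lemma \ref{key} can be chosen in $M_0$, and then $S\sub M_0$. So $(\ast)$
holds for the standard cone. Apply Lemma \ref{fusion} to a standard task and
$u(q)=\nu_q(f)$, and then apply Lemma \ref{bound}.

If $\alpha=\beta+1$, use the claim for $\beta$ to get a condition in $M_\alpha$, and then
use the case of a single model.

If $\alpha$ is a limit, take $i_0<i_1<\ldots$ cofinal in $\alpha$. Let
$R=\bQ\cap M_\alpha$, and let $R_{k+1}$ consist of the conditions in $M_{i_k+1}$ that are
generic over all $M_i$ with $i\le i_k$. To verify $(\ast)$ for the standard cone, apply
the inductive hypothesis to the tower $\la M_i:i_{k-1}<i\le i_k\ra$ (for $k=0$, to
$\la M_i:i\le i_0\ra$), which belongs to $M_{i_k+1}$. Lemmas \ref{fusion} and \ref{bound}
give $q\le p$ with $\nu_q\in W(R)$ and $\nu_q(f)\le1$. It is generic over all $M_i$ with
$i<\alpha$, and hence over their union $M_\alpha$.
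\end{proof}

\begin{lemma}\label{pic}
The forcing $\bQ$ satisfies the $\aleph_2$-p.i.c.
\end{lemma}

\begin{proof}
Let $h:M\to M'$ and $p$ be given, and put $R=\bQ\cap M$. The $\lhd$-least map of $\oo$
onto $\{\nu_q:q\in\bQ\}$ belongs to $M\cap M'$, and $h$ fixes countable ordinals. Hence
$\nu_{h(q)}=h(\nu_q)=\nu_q$ for $q\in R$. So
\[q^*=(\nu_q,Z_q\cap Z_{h(q)})\]
is a condition below $q$ and $h(q)$, and the map $q\mapsto q^*$ preserves the order.

Take a standard task $\cT^*$ on $\{q^*:q\in R\}$. As $\nu_{q^*}=\nu_q$, the same sets of
functions define a task $q\mapsto\cT^*(q^*)$ on $R$. As in the case $\alpha=0$ above, it
is fulfilled by a sequence $p=p_0\ge p_1\ge\ldots$ in $R$ that meets every dense set from
$M$. Then $\la p_k^*\ra$ fulfils $\cT^*$, so it has a lower bound $q$ by Lemma
\ref{bound}. This $q$ forces that the traces of the generic filter on $M$ and on $M'$ are
generated by $\la p_k\ra$ and $\la h(p_k)\ra$, respectively.
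\end{proof}

A completeness system sees only the collapse of a model, and the standard cone cannot be
recovered from it. We therefore use a larger cone, which can.

Let $N$ be a countable transitive model as above. Suppose that the elements of a forcing
$R\in N$ are pairs $q=(\nu_q,Z_q)$, where the $\nu_q$ are real-valued functions with a
common domain $\Phi$. Let $\cC(N,R)$ be the cone of all $v:R\to[0,\infty)$ with the
following property: whenever $S\in N$ is a subset of $R$ that is countable in $N$, the
restriction $v|S$ is a uniform limit of linear combinations of the functions
$q\mapsto\nu_q(f)$, $f\in\Phi$. Call $(N,R)$ \emph{good} if $R$ has this form and, for
every dense $D\sub R$ from $N$, every $q\in R$ and every $v\in\cC(N,R)$ with $v(q)<1$,
there is $r\le q$ in $D$ with $v(r)<1$.

For a good pair, $p\in R$, and a task $\cT$ for the cone $\cC(N,R)$, let $X_\cT$ be the
set of those $G\in\Gen(N,R,p)$ that are generated by a decreasing sequence fulfilling
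$\cT$. Let $\bD(N,R,p)$ be the family of all the sets $X_\cT$. It is nonempty, since
$\cT(q)=\{\{0\}\}$ defines a task. If $(N,R)$ is not good, put
$\bD(N,R,p)=\{\Gen(N,R,p)\}$. All quantifiers in the definitions of good pairs, tasks and
$X_\cT$ range over hereditarily countable sets. So $\bD$ is unchanged in extensions that
add no countable sequences of ordinals.

\begin{lemma}\label{dee}
The system $\bD$ is countably complete, and $\bQ$ is $\bD$-complete.
\end{lemma}

\begin{proof}
Let $(N,R)$ be good and let $\cT_n$, $n<\omega$, be tasks. Then
$\cT(q)=\bigcup_n\cT_n(q)$ defines a task. Apply Lemma \ref{fusion} with $u=0$ and with
$R_1,R_2,\ldots$ listing the dense subsets of $R$ from $N$. The resulting sequence
generates a member of $\bigcap_nX_{\cT_n}$.

Now let $M$ be a model with collapse $N$, and let $p\in\bQ\cap M$. Identify $\bar\bQ$
with $R=\bQ\cap M$. The functions $q\mapsto\nu_q(f)$ used to define $\cC(N,R)$ are then
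those with $f\in C(L)\cap M$.

We check that $(N,R)$ is good. Given $q\in R$ and a dense $D\in M$, choose $S\in M$ as in
Lemma \ref{key}. On $S\cup\{q\}$, any $v\in\cC(N,R)$ is a uniform limit of functions
$r\mapsto\nu_r(f)$ with $f\in C(L)$. Therefore $\inf_{r\in S}v(r)\le v(q)$, as needed.

Next, $\cC(N,R)$ includes the standard cone. Indeed, let $S\in M$ be a countable subset
of $\bQ$. By ($\Lambda$1) and Lemma \ref{range}, the operator
$f\mapsto\la\nu_q(f):q\in S\ra$ maps some countable subset of $C(L)$ onto a dense subset
of its range. By elementarity such a countable set belongs to $M$, and so is contained in
$M$.

Thus a standard task $\cT$ on $R$ is also a task for $\cC(N,R)$. By Lemma \ref{bound},
every filter in $X_\cT$ has a lower bound in $\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
We identify a measure $\rho\in P([0,1]^\oo)$ with the sequence of its projections
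$\rho_\gamma\in P([0,1]^\gamma)$, $\gamma<\oo$, which can be coded by a subset of $\oo$.
If $K$ is the support of $\rho$, then $K_\gamma$ is the support of $\rho_\gamma$, and
\begin{equation}\label{limit}
K=\{x:x|\gamma\in K_\gamma\text{ for all }\gamma<\oo\},\qquad
C(K)=\bigcup_{\gamma<\oo}C(K_\gamma).
\end{equation}

Start with a model of GCH and define a countable support iteration
$\la\bP_\xi,\dot\bQ_\xi:\xi<\omega_2\ra$; write $V_\xi$ for the extension by $\bP_\xi$.
At stage $\xi$ a bookkeeping function provides a measure $\rho\in P([0,1]^\oo)$ of
$V_\xi$. If in $V_\xi$ its support has a monolithic space of measures, we force with
$\bQ(\rho)$. Otherwise we use the trivial forcing.

By induction on $\xi\le\omega_2$, Theorem \ref{shelah} and Lemmas \ref{alpha}--\ref{dee}
show that $\bP_\xi$ adds no countable sequences of ordinals and has the $\aleph_2$-chain
condition. In particular CH holds in $V_\xi$, so the next iterand is defined. The
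iterands have size at most $2^\oo$. By the usual counting of names, each $\bP_\xi$ has a
dense subset of size at most $\omega_2$ and preserves GCH. By the chain condition, every
subset of $\oo$ in $V_{\omega_2}$ belongs to some $V_\xi$ with $\xi<\omega_2$. So the
bookkeeping can be arranged to treat every $\rho\in P([0,1]^\oo)$ of $V_{\omega_2}$ at
some stage.

Work in $V_{\omega_2}$. In view of \ref{known}(a), we have to refute the existence of a
compact $K$ with $P(K)$ monolithic and a measure $\rho\in P(K)$ with nonmetrizable
support. Passing to the support and then to a continuous image, we may assume that
$K\sub[0,1]^\oo$ is nonmetrizable and supports $\rho$.

Let $\rho$ be treated at stage $\xi$, and let $K'$ be its support as computed in $V_\xi$.
The two models have the same reals, hence the same spaces $K_\gamma$ and $C(K_\gamma)$.
By \eqref{limit}, $C(K')$ of $V_\xi$ and $C(K)$ of $V_{\omega_2}$ are the same Banach
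lattice. A sequence in $P(K')$ from $V_\xi$ is therefore also a sequence in $P(K)$, and
it defines the same operator into $\ell_\infty$ in both models. The range of this
operator is separable in $V_{\omega_2}$. A countable dense subset of the range is coded
by a real, so it belongs to $V_\xi$. By Lemma \ref{range}, $P(K')$ is monolithic in
$V_\xi$.

Hence we forced with $\bQ(\rho)$ at stage $\xi$. By Lemma \ref{generic} and
\eqref{limit}, $K$ is separable. But $K$ is monolithic, so it is metrizable, a
contradiction.
\end{proof}

\end{document}
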